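\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\G}{\mathcal G}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dv}{\mathrm{div}}
\begin{document}
\title[Ozaki's analogue of Weil's theorem]
{An elementary proof of Ozaki's number field analogue of Weil's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Consider a function field $E$ in one variable with finite constant field
$\F$, and a prime number $p$ other than the characteristic. By a theorem of
Weil, the zeta function of $E$ can be read off from the action of Frobenius
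on the Galois group of the maximal unramified abelian pro-$p$ extension of
$\Fb E$.

For a number field $k$ of finite degree, the role of $\Fb E$ is played by
the field $\tilde k:=k(\mu_\infty)$ generated by all roots of unity. Write
$X_{\tilde k}(p)$ for the Galois group of its maximal unramified abelian
pro-$p$ extension. It is a module over $\Gal(\tilde k/k)$, which we identify
with $\Gal(\tilde\Q/k\cap\tilde\Q)$ by restriction. The purpose of this
paper is to give a short, self-contained proof of the following theorem.

\begin{thm}[Ozaki \cite{O}]
Let $k_1,k_2$ be number fields of finite degree, $N$ the Galois closure of
$k_1k_2/\Q$, and $p$ a prime number. Suppose that
$k_1\cap\tilde\Q=k_2\cap\tilde\Q=:F$ and $N\cap\Q(\mu_p)=\Q$. If the
$\Z_p[[\Gal(\tilde\Q/F)]]$-modules $X_{\tilde k_1}(p)$ and
$X_{\tilde k_2}(p)$ are isomorphic, then $\zeta_{k_1}(s)=\zeta_{k_2}(s)$.
\end{thm}

We deduce it from a formula for the number $g_k(l)$ of primes of $k$ above
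a prime number $l$. Put
\[
X:=X_{\tilde k}(p),\qquad
\G:=\Gal(\tilde k/k)\subseteq\Gal(\tilde\Q/\Q)=\prod_q\Z_q^\times,
\]
and let $\omega:\G\to\F_p^\times$ give the action on $\mu_p$. Let
$l\equiv1\pmod p$ be unramified in $k$. Then the factor $\Z_l^\times$ lies
in $\G$ and is the inertia group of every prime above $l$. Let $\Delta$ be
its subgroup of order $p$, and $X_\Delta$ the module of coinvariants. Using
continuous homomorphisms, define $\G$-modules
\[
A_m:=\Hom(X_\Delta,\mu_m)\quad(m=p,\,p^2),\qquad
B_l:=A_p/\{\phi^p\mid\phi\in A_{p^2}\}.
\]
For an $\F_p[\G]$-module $V$ and a character $\chi:\G\to\Fb_p^\times$, let
$V^\chi$ be the subspace of $V\otimes\Fb_p$ on which $\G$ acts through
$\chi$.

\begin{thm}
Let $l\equiv1\pmod p$ be a prime number unramified in $k$. Let
$\chi:\G\to\Fb_p^\times$ be a continuous character, different from
$\omega$, which is trivial on the decomposition groups of the primes above
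$l$. Then
\[
g_k(l)=\dim_{\Fb_p}B_l^\chi .
\]
\end{thm}

The plan of recovering $g_k(l)$ from $X_\Delta$ and then varying $l$ is
Ozaki's, and Proposition 2 below is a dual form of an exact sequence in
\cite{O}. He obtains that sequence from class field theory in an infinite
tower, the vanishing of universal norms of units, and Uchida's freeness
theorem \cite{U}. He then extracts $g_k(l)$ by computing invariants and
coinvariants in completed group rings. None of these steps is needed here.
They are replaced by Kummer theory, one explicit element $d^p\theta+h^n$
(Lemma 1), and a count of eigenfunctions. In particular the proof of
Theorem 2 uses neither class field theory nor any density theorem.

Lemma 1 exploits the fact that adjoining $\mu_q$ absorbs tame ramification
at $q$. This idea goes back to work on class groups and unramified
extensions of large cyclotomic fields \cite{C,B,U}. The final step of
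Theorem 1 is, as in \cite{O}, the criterion of Stuart and Perlis \cite{SP};
we include the few lines that prove it.

\section{Proof of Theorem 2}
All primes below are finite primes. The only global construction we need is
the following.

\begin{lem}
Let $M\supseteq\mu_p$ be a number field of finite degree and $h$ a positive
multiple of $p$. Given $x_v\in M_v^\times$ for each prime $v\mid h$ of $M$,
there is $c\in M^\times$ such that
\[
c\in x_vM_v^{\times p}\ \text{ for } v\mid h,\qquad
c\in M_v(\mu_\infty)^{\times p}\ \text{ for } v\nmid h .
\]
\end{lem}

\begin{proof}
The cosets $x_vM_v^{\times p}$ are open, so by weak approximation some
$\theta\in M$ lies in all of them. Adding $h^j\beta$, where $M=\Q(\beta)$
and $j$ is large, we may assume that $M=\Q(\theta)$. Multiplying by the
$p$-th power of an integer, we may also assume that $\theta$ is integral.
Let $d$ be the largest divisor of the discriminant of $\theta$ that is
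prime to $h$, and put
\[
c:=d^p\theta+h^n .
\]
For large $n$, the conditions at $v\mid h$ hold.

Let $v$ lie above a prime number $q\nmid h$. The residue field of
$M_v(\mu_\infty)$ is $\Fb_q$ and $q\ne p$. By Hensel's lemma, it is
therefore enough to show that $v(c)$ is divisible by $p$ in the value group
of $M_v(\mu_\infty)$. We may suppose $v(c)>0$. Then $q\nmid d$, because
$h^n$ is a unit at $v$. So $q$ does not divide the discriminant of
$\theta$. Hence $v$ is unramified over $\Q$, and its residue field is
generated over $\F_q$ by $\theta\equiv-h^n/d^p$. This means that
$M_v=\Q_q$. As $\mu_p\subseteq M_v$, it follows that $p$ divides $q-1$,
which is the ramification index of $M_v(\mu_q)/M_v$.
\end{proof}

Put $K:=\tilde k$ and $L:=K^\Delta$, so that $\mu_{p^2}\subseteq L$. For a
prime $v$ of $K$, let $K_v$ and $L_v$ be the unions of the completions at
$v$ of the subfields of finite degree of $K$ and $L$, respectively. If
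$v\mid q$, the residue field of $K_v$ is $\Fb_q$. So is that of $L_v$, since
$[K:L]$ is finite and $\Gal(\Fb_q/\F_q)$ is torsion-free. Thus neither field
has a non-trivial unramified extension. As $K$ is totally imaginary and
$K/L$ is unramified outside $l$, we obtain:
\begin{itemize}
\item[(a)] For $a\in K^\times$, the extension $K(\sqrt[m]a)/K$ is
unramified if and only if $a\in K_v^{\times m}$ for all $v$.
\item[(b)] If $v\nmid l$, then $K_v=L_v$.
\end{itemize}
Let $S$ be the set of primes of $K$ above $l$, and normalize each $v\in S$
by $v(l)=(l-1)/p$. Because $l$ is unramified in $k$, the value group of
$K_v$ is $p^{-1}\Z[1/l]$, and that of $L_v$ is $\Z[1/l]$. Hensel's lemma
now gives:
\begin{itemize}
\item[(c)] If $v\in S$ and $a\in L^\times$, then $a\in K_v^{\times p}$, and
\[
a\in K_v^{\times p^2}\iff v(a)\in p\Z[1/l]\iff a\in L_v^{\times p}.
\]
\end{itemize}

For $m=p,\,p^2$ put
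\[
W_m:=\{a\in L^\times\mid a\in K_v^{\times m}\text{ for all }v\}.
\]
Let $C$ be the space of functions $f:S\to\F_p=\Z[1/l]/p$ such that, for
some subfield $M\subseteq L$ of finite degree, $f(v)$ depends only on
$v|_M$. It is a $\G$-module by $(\sigma f)(v)=f(\sigma^{-1}v)$, and
\[
\dv:W_p\longrightarrow C,\qquad \dv(a)(v):=v(a)\bmod p,
\]
is a $\G$-homomorphism.

\begin{prop}
The map $\dv$ induces an isomorphism $W_p/W_{p^2}L^{\times p}\simeq C$.
\end{prop}

\begin{proof}
Let $f\in C$. If $\zeta_l$ is a primitive $l$-th root of unity, then
$\pi:=N_{K/L}(1-\zeta_l)$ satisfies $v(\pi)=1$ for all $v\in S$. Choose
$M\subseteq L$ of finite degree, containing $\pi$ and $\mu_p$, such that
$f(v)$ depends only on $v|_M$. Apply Lemma 1 with $h=pl$, taking $x_v=1$
above $p$ and $x_v=\pi^{f(v)}$ above $l$, where $0\le f(v)<p$. The
resulting $c$ lies in $W_p$, the condition above $l$ being automatic by
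(c), and $\dv(c)=f$. So $\dv$ is surjective.

By (c), its kernel contains $W_{p^2}L^{\times p}$. Conversely, let
$a\in W_p$ and $\dv(a)=0$. By (b) and (c), $a\in L_v^{\times p}$ for all
$v$. Take a positive multiple $h$ of $p$ such that $a$ is a unit outside
$h$. Above each of the finitely many primes of $k(a)$ dividing $h$, choose
one prime $v$ of $K$. There is a field $M$ of finite degree,
$k(a,\mu_p)\subseteq M\subseteq L$, with $a\in M_v^{\times p}$ at the
chosen primes. Since $M/k(a)$ is Galois, we can then write $a=x_v^p$ with
$x_v\in M_v^\times$ at every prime $v\mid h$ of $M$. Let $c$ be given by
Lemma 1 for these $x_v$.

If $v\mid h$, then $a/c^p=(x_v/c)^p\in M_v^{\times p^2}$. If $v\nmid h$,
then both the unit $a$ and $c^p$ lie in $K_v^{\times p^2}$. Hence
$a/c^p\in W_{p^2}$.
\end{proof}

\begin{prop}
There is a surjective $\G$-homomorphism $\rho:C\to B_l$ on whose kernel
$\G$ acts through $\omega$.
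\end{prop}

\begin{proof}
Let $H$ be the maximal unramified abelian pro-$p$ extension of $K$. For
$a\in W_m$ we have $\sqrt[m]a\in H$ by (a). The Kummer character
$x\mapsto x(\sqrt[m]a)/\sqrt[m]a$ is defined on all of $\Gal(H/L)$, so its
restriction to $X$ factors through $X_\Delta$. This defines a
$\G$-homomorphism $\kappa_m:W_m\to A_m$.

An inertia group $I\subseteq\Gal(H/L)$ above $l$ maps isomorphically onto
$\Delta$, so $\Gal(H/L)=X\rtimes I$. Hence every $\phi\in A_m$ extends to a
character $\Gal(H/L)\to\mu_m$ trivial on $I$. This is the Kummer character
of some $a\in L^\times$, and $a\in W_m$ by (a). Thus $\kappa_m$ is
surjective.

Since $\kappa_{p^2}(a)^p=\kappa_p(a)$ for $a\in W_{p^2}$, and
$\ker\kappa_p=L^\times\cap K^{\times p}$, we get
\[
B_l\simeq W_p/W_{p^2}(L^\times\cap K^{\times p}).
\]
By Proposition 1, this is the quotient of $C$ by the image of
\[
(L^\times\cap K^{\times p})/L^{\times p}\simeq\Hom(\Delta,\mu_p).
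\]
As $\G$ is abelian, it acts on the last group through $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
We first dispose of $\ker\rho$, by the device familiar from Sah's lemma.
Choose $\tau\in\G$ with $\chi(\tau)\ne\omega(\tau)$. The operator
$t:=\tau-\omega(\tau)$ on $C$ commutes with $\G$ and kills $\ker\rho$, so it
induces a $\G$-homomorphism $\rho':B_l\to C$. Both $\rho'\rho$ and
$\rho\rho'$ are given by $t$, which acts on $\chi$-eigenspaces as a
non-zero scalar. Therefore $B_l^\chi\simeq C^\chi$.

Now $C^\chi$ is the space of all functions $f:S\to\Fb_p$ such that
\[
f(\sigma^{-1}v)=\chi(\sigma)f(v)\qquad(\sigma\in\G,\ v\in S).
\]
Indeed, for such $f$ the value $f(v)$ depends only on the restriction of
$v$ to the fixed field of $\ker\chi$. That field has finite degree and lies
in $L$, because $\chi(\Delta)=1$, so $f\in C\otimes\Fb_p$. Since $\chi$ is
trivial on the stabilizer of each $v\in S$, every $\G$-orbit in $S$
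contributes exactly one dimension to this space. The orbits correspond to
the primes of $k$ above $l$.
\end{proof}

\begin{rem}
Clearly $B_l^\chi$ depends only on the topological $\G$-module $X$. In fact
it depends only on $X$ as an abstract module over $\Lambda:=\Z_p[[\G]]$, so
the isomorphism in Theorem 1 need not be assumed continuous.

To see this, put $J:=\ker(p:X_\Delta/p\to X_\Delta/p^2)$, so that
$B_l=\Hom(J,\mu_p)$ by duality. Then $B_l^\chi$ is the space of continuous
$\Lambda$-linear maps $y:J\to\Fb_p$, with $\G$ acting on the target through
$\omega\chi^{-1}$. We claim that continuity is automatic. By Proposition 2,
$J$ embeds in $P:=\Hom(C,\mu_p)$, and $(\tau-1)P\subseteq J$. The compact
$\Lambda$-module $P$ is finitely generated, by the evaluations at one point
of each orbit in $S$. So for any $\Lambda$-linear $y$, the $\Lambda$-linear
map $x\mapsto y((\tau-1)x)$ is continuous on $P$. Its restriction to $J$ is
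$y$ times the non-zero scalar $\omega\chi^{-1}(\tau)-1$.
\end{rem}

\section{Proof of Theorem 1}
The group $\G=\Gal(\tilde\Q/F)$ is now the same for $k_1$ and $k_2$. Fix a
prime number $r\ne p$ unramified in $N$, and a character
$\chi:\Gal(\Q(\mu_{r^2})/\Q)\to\Fb_p^\times$ of order $r$. As a character
of $\G$ it differs from $\omega$, because it is non-trivial on
$\Z_r^\times\subseteq\G$.

The field $N\cap\Q(\mu_{pr^2})$ is unramified at $r$, so it lies in
$N\cap\Q(\mu_p)=\Q$. Given $\sigma\in\Gal(N/\Q)$, the \v Cebotarev density
theorem therefore supplies a prime number $l\equiv1\pmod{pr^2}$, unramified
in $N$, whose Frobenius class contains $\sigma$. As $l$ splits completely
in $\Q(\mu_{r^2})$, Theorem 2 applies to both $k_1$ and $k_2$, with the same
$\Delta$ and $\chi$. The isomorphism
$X_{\tilde k_1}(p)\simeq X_{\tilde k_2}(p)$ then gives
$g_{k_1}(l)=g_{k_2}(l)$.

Let $\psi_i$ be the permutation character of $\Gal(N/\Q)$ on the set of
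embeddings $k_i\to N$, and put $\psi:=\psi_1-\psi_2$. The number of orbits
of $\langle\sigma\rangle$ on this set is $g_{k_i}(l)$, so Burnside's lemma
yields
\[
\sum_{\gamma\in\langle\sigma\rangle}\psi(\gamma)=0
\qquad\text{for every }\sigma\in\Gal(N/\Q).
\]
We show that $\psi(\sigma)=0$ by induction on the order of $\sigma$. The
terms with $\langle\gamma\rangle\ne\langle\sigma\rangle$ vanish by the
induction hypothesis. Each remaining term equals $\psi(\sigma)$, since all
generators of $\langle\sigma\rangle$ have the same fixed points. Hence
$\psi(\sigma)=0$.

Thus $\psi_1=\psi_2$. Since $\zeta_{k_i}(s)$ is the Artin $L$-function of
$\psi_i$, we conclude that $\zeta_{k_1}(s)=\zeta_{k_2}(s)$.\qed

\begin{exa}
If $\mu_p\not\subseteq k$, one may take $\chi=1$ in Theorem 2, which then
reads $g_k(l)=\dim_{\F_p}B_l^{\G}$. For $k=\Q(\sqrt[3]2)$ and $p=5$, this
dimension is $2$, $3$ and $1$ for $l=11$, $31$ and $61$, respectively.
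\end{exa}

\end{document}
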